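\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{\textbf{An elementary proof of global well-posedness\\
of the short-pulse equation}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short and self-contained proof of the theorem of Pelinovsky \&
Sakovich that small initial data in $H^2$ generate unique global solutions
of the short-pulse equation. Compactly supported data are solved for all
times at once by Picard iterations for the sine--Gordon equation, and general
data are reached by an $L^2$ estimate. No local well-posedness theorem and no
continuation argument are used. The proof also relaxes the smallness
condition.
\end{abstract}

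\section{Introduction}

Sch\"afer \& Wayne \cite{SW04} described ultra-short optical pulses in cubic
media by {\em the short-pulse equation}
\begin{equation}
u_{xt}=u+\frac16\left(u^3\right)_{xx},\qquad x\in\R,\quad t\in\R_+:=[0,\infty),
\label{sp}
\end{equation}
for a real function $u$, and studied its local solutions in $H^2$. Stefanov,
Shen, \& Kevrekidis \cite{SSK10} extended the local theory to $H^s$,
$s>\frac32$. Large solutions may break in finite time, as was shown by Liu,
Pelinovsky, \& Sakovich \cite{LPS09}. Pelinovsky \& Sakovich \cite{PS10}
obtained global solutions for all $u_0\in H^2$ with
\begin{equation}
\|u_0'\|_{L^2}^2+\|u_0''\|_{L^2}^2<1. \label{small}
\end{equation}
Their key observation is that the slope $u_x$ is controlled by the
combination $E:=2H_0+H_1$ of two conserved quantities found by Brunelli
\cite{Br05},
\[
H_0(u)=\int_\R\left(\sqrt{1+u_x^2}-1\right)dx,\qquad
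H_1(u)=\int_\R\frac{u_{xx}^2}{(1+u_x^2)^{5/2}}\,dx .
\]
Since $E(u_0)\le\|u_0'\|_{L^2}^2+\|u_0''\|_{L^2}^2$, their result is contained
in the following theorem, which we shall prove from first principles.

\begin{theorem}\label{main}
Let $u_0\in H^2$ satisfy $E(u_0)<2$, as it does under condition
\eqref{small}. Then equation \eqref{sp} has exactly one solution
$u\in C(\R_+,H^2)$ with $u(0)=u_0$. The quantities $\|u(t)\|_{L^2}$ and
$E(u(t))$ are constant, and the map $u_0\mapsto u$ is continuous from
$\{u_0\in H^2:E(u_0)<2\}$ to $C([0,T],H^2)$ for every $T>0$.
\end{theorem}

Equation \eqref{sp} is understood in the sense of distributions. For
$u\in C(\R_+,H^2)$, this is the same as saying that $u_x\in C^1(\R_+,L^2)$
and that \eqref{sp} holds in $L^2$ at every time.

As in \cite{PS10}, we use the sine--Gordon equation
\begin{equation}
w_{yt}=\sin w, \label{sg}
\end{equation}
which Sakovich \& Sakovich \cite{SS05,SS06} related to \eqref{sp} by the
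transformation
\begin{equation}
u=w_t,\qquad x_y=\cos w,\qquad x_t=-\frac12w_t^2. \label{hodograph}
\end{equation}
The argument of \cite{PS10} combines the quasilinear local theory of
\cite{SW04} with a second local theory for \eqref{sg}, based on Bessel
kernels and the constraint $\int_\R\sin w\,dy=0$. The two local solutions
are matched to justify the conservation laws, and the solution is then
continued in time. Grimshaw \& Pelinovsky \cite{GP14} likewise treated the
reduced Ostrovsky equation by continuing local solutions. The delicate point
is the behavior of the fluxes at infinity, which is controlled in
\cite{PS10} through differentiability of $u(t)$ in $H^2$. This regularity is
not available for all data: if $u\in C^1([0,T],L^2)$, then \eqref{sp} makes
$u_0$ the derivative of an $L^2$ function, which is false for
$u_0\in C_c^\infty$ of nonzero mean.

We avoid all of these steps by prescribing that the solution vanish on the
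right and prescribing nothing on the left. Equation \eqref{sg} then becomes
a Goursat problem with a globally Lipschitz nonlinearity, so Picard
iterations converge for all times. Moreover, {\em the fluxes in the two
balance laws that we need are nonnegative}. Integration over a right
half-line therefore gives the $H^2$ bound with no knowledge of the solution
at $-\infty$. Exact conservation is recovered at the end by reversing time.

Besides $E$ and the transformation \eqref{hodograph}, we borrow three
standard devices and prove what we need of them. They are successive
approximations for the Goursat problem \cite{CH62}, the $L^2$ estimate for
the difference of two solutions, and the passage from weak to strong
continuity by means of an energy bound and time reversal (see, e.g.,
\cite{MB02} for the last two). That initial data alone determine a decaying
solution of \eqref{sg} on a right half-line is also seen in the
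Riemann--Hilbert analysis of Karpenko \cite{Ka26}.

Section 2 solves the sine--Gordon equation for compactly supported data.
Section 3 turns these solutions into solutions of the short-pulse equation.
Section 4 passes to general data and proves Theorem \ref{main}. We use the
norm $\|f\|_{H^2}^2=\|f\|_{L^2}^2+\|f'\|_{L^2}^2+\|f''\|_{L^2}^2$ and the
inequalities
\begin{equation}
\|f\|_{L^\infty}^2\le\|f\|_{L^2}\|f'\|_{L^2},\qquad
\|f'\|_{L^2}^2\le\|f\|_{L^2}\|f''\|_{L^2}. \label{interp}
\end{equation}

\section{Global solutions of the sine--Gordon equation (\ref{sg})}

Let us write $e(w):=w_y^2+2(1-\cos w)$.

\begin{lemma}\label{lem-sg}
Let $w_0\in C_c^\infty(\R)$ vanish for $y\ge R$, and set
$\mathcal{E}=\int_\R e(w_0)\,dy$. Equation \eqref{sg} has a solution
$w\in C^\infty(\R\times\R_+)$ with $w(\cdot,0)=w_0$ that vanishes for
$y\ge R$ and satisfies
\begin{equation}
\int_\R e(w)\,dy\le\mathcal{E},\qquad \cos w\ge1-\frac{\mathcal{E}}{2},
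\qquad \forall t\in\R_+. \label{sg-bounds}
\end{equation}
\end{lemma}

\begin{proof}
We solve the integral equation
\[
w(y,t)=w_0(y)-\int_0^t\!\!\int_y^R\sin w(y',t')\,dy'dt'
\]
by iterations starting from $w^{(0)}=0$. All iterates vanish for $y\ge R$.
Since the sine is $1$-Lipschitz, induction gives
\[
|w^{(n+1)}-w^{(n)}|\le\|w_0\|_{L^\infty}\frac{t^n(R-y)^n}{(n!)^2},
\qquad y\le R,
\]
so the iterates converge locally uniformly to a continuous solution $w$. The
formulas $w_t=-\int_y^R\sin w\,dy'$ and $w_y=w_0'+\int_0^t\sin w\,dt'$ show
that $w\in C^k$ implies $w\in C^{k+1}$. Hence $w$ is smooth and solves
\eqref{sg}.

By \eqref{sg}, we have
\[
\partial_te(w)=2w_y\sin w+2w_tw_{yt}
=\partial_y\left[2(1-\cos w)+w_t^2\right].
\]
The expression in brackets is nonnegative and vanishes at $y=R$. Therefore,
$\int_y^Re(w)\,dy'$ is nonincreasing in $t$, and the limit $y\to-\infty$
gives the first bound in \eqref{sg-bounds}. The second follows by
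integrating
\[
2|\partial_y\cos w|\le w_y^2+\sin^2w\le e(w)
\]
from $y$ to $R$.
\end{proof}

\section{Transformation to the short-pulse equation (\ref{sp})}

If $dx=\cos w\,dy$ and $u_x=\tan w$ with $\cos w\ge c>0$, then
$\sqrt{1+u_x^2}=1/\cos w$ and $u_{xx}=w_y/\cos^3w$. Changing variables, we
obtain
\begin{equation}
E(u)=\int_\R e(w)\,dy,\qquad
\|u_x\|_{L^2}^2+\|u_{xx}\|_{L^2}^2
=\int_\R\left(\frac{\sin^2w}{\cos w}+\frac{w_y^2}{\cos^5w}\right)dy
\le\frac{E(u)}{c^5}. \label{change}
\end{equation}

\begin{lemma}\label{lem-sp}
Let $u_0\in C_c^\infty(\R)$ satisfy $E(u_0)<2$, and set
$c=1-\frac12E(u_0)$. Equation \eqref{sp} has a solution
$u\in C^\infty(\R\times\R_+)$ with $u(0)=u_0$ such that
\begin{equation}
E(u(t))\le E(u_0),\qquad
\|u(t)\|_{H^2}^2\le\|u_0\|_{L^2}^2+\frac{E(u_0)}{c^5},
\qquad \forall t\in\R_+. \label{sp-bounds}
\end{equation}
\end{lemma}

\begin{proof}
Let $u_0$ vanish for $x\ge R$. Parametrize its graph by arc length $y$, so
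that $x=x_0(y)$ is increasing and $x_0(R)=R$. The angle
$w_0:=\arctan u_0'(x_0)$ belongs to $C_c^\infty$, vanishes for $y\ge R$, and
satisfies
\[
x_0'=\cos w_0,\qquad (u_0\circ x_0)'=\sin w_0.
\]
By \eqref{change}, $\mathcal{E}=E(u_0)$. Thus the solution $w$ of Lemma
\ref{lem-sg} has $\cos w\ge c>0$. Set
\[
x(y,t):=y+\int_y^R(1-\cos w)\,dy'.
\]
Then $x_y=\cos w$ and $x_t=\int_y^Rw_tw_{yt}\,dy'=-\frac12w_t^2$. In
particular, $(y,t)\mapsto(x,t)$ is a diffeomorphism of $\R\times\R_+$, and
the relation $u(x(y,t),t)=w_t(y,t)$ defines a smooth function $u$ that
vanishes for $x\ge R$. Comparing $y$-derivatives and values at $y=R$, we
find $x(y,0)=x_0(y)$ and $w_t(y,0)=u_0(x_0(y))$, so that $u(0)=u_0$.

We have $u_x=w_{ty}/x_y=\tan w$. Differentiating this identity in $t$ at
fixed $y$ gives
\[
u_{xt}-\frac12u^2u_{xx}=(1+u_x^2)\,u,
\]
which is equation \eqref{sp}. By \eqref{sg-bounds} and \eqref{change}, the
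bounds \eqref{sp-bounds} will follow once we show that
$\|u(t)\|_{L^2}\le\|u_0\|_{L^2}$. Let $v:=-\int_x^Ru\,dx'$. Integrating
\eqref{sp} from $x$ to $R$, we get $u_t=v+\frac12u^2u_x$, and hence
\[
\partial_t(u^2)=\partial_x\left[v^2+\frac14u^4\right].
\]
Again the flux is nonnegative and vanishes at $x=R$. Therefore,
$\int_x^Ru^2dx'$ is nonincreasing in $t$, and it remains to let
$x\to-\infty$.
\end{proof}

\section{Global well-posedness of the short-pulse equation (\ref{sp})}

By a {\em weak solution} on $[0,T]$ we mean a continuous function on
$\R\times[0,T]$ that solves \eqref{sp} in the sense of distributions and
satisfies $\sup_t\|u(t)\|_{H^2}<\infty$. Such a function is weakly
continuous in $t$ with values in $H^2$. The solutions in Lemma \ref{lem-sp}
are weak solutions, and so is every solution in $C([0,T],H^2)$.

\begin{lemma}\label{lem-stab}
Let $u$ and $\tilde u$ be weak solutions on $[0,T]$ whose $H^2$ norms are
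bounded by $M$. Then
\[
\|u(t)-\tilde u(t)\|_{L^2}^2\le e^{M^2t}\,\|u(0)-\tilde u(0)\|_{L^2}^2,
\qquad \forall t\in[0,T].
\]
Moreover, $\|u(t)\|_{L^2}$ is constant and $u\in C([0,T],L^2)$.
\end{lemma}

\begin{proof}
Set $z=u-\tilde u$, $a=\frac16(u^2+u\tilde u+\tilde u^2)$, and $g=(az)_x$.
Then $z_{xt}=z+g_x$. The right-hand side is bounded in $L^2$, so $z_x$ is
Lipschitz in $t$ with values in $L^2$. Let $P$ be the Fourier projection
onto $|k|>\varepsilon$. The operator $L=\partial_x^{-1}P$ is bounded and
skew-adjoint on $L^2$. Applying it to the equation gives $(Pz)_t=Lz+Pg$.
Since $\langle Pz,Lz\rangle=\langle z,Lz\rangle=0$, we obtain
\[
\|Pz(t)\|_{L^2}^2=\|Pz(0)\|_{L^2}^2+2\int_0^t\langle Pz,g\rangle\,dt'.
\]
Letting $\varepsilon\to0$ and integrating by parts, we arrive at
\[
\|z(t)\|_{L^2}^2=\|z(0)\|_{L^2}^2+\int_0^t\!\!\int_\R a_xz^2\,dx\,dt'.
\]
By \eqref{interp}, $|a_x|\le M^2$, and Gronwall's inequality gives the
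estimate. For $\tilde u=0$, the inner integral is
$\frac13\int_\R u^3u_x\,dx=0$. Thus $\|u(t)\|_{L^2}$ is constant, which
together with weak continuity gives $u\in C([0,T],L^2)$.
\end{proof}

\begin{lemma}\label{lem-E}
Let $f_n$ be bounded in $H^2$ and converge to $f$ in $L^2$. Then
$E(f)\le\liminf E(f_n)$, and $E(f_n)\to E(f)$ if and only if $f_n\to f$ in
$H^2$.
\end{lemma}

\begin{proof}
We have $f_n\to f$ weakly in $H^2$ and, by \eqref{interp}, $f_n'\to f'$ in
$L^2\cap L^\infty$. Hence $H_0(f_n)\to H_0(f)$, and the weights
$(1+f_n'^2)^{-5/2}$ converge uniformly to $\rho:=(1+f'^2)^{-5/2}$. Since
$\int_\R\rho f''(f_n''-f'')\,dx\to0$, it follows that
\[
E(f_n)=E(f)+\int_\R\rho\,(f_n''-f'')^2dx+o(1).
\]
As $0<\inf\rho\le\rho\le1$, both assertions follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Uniqueness, even among weak solutions, and conservation of the $L^2$ norm
are given by Lemma \ref{lem-stab}.

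{\em Existence.} Choose $u_0^n\in C_c^\infty$ converging to $u_0$ in $H^2$.
By Lemma \ref{lem-E}, $E(u_0^n)\to E(u_0)<2$. For large $n$, Lemma
\ref{lem-sp} provides solutions $u^n$ that are bounded in $H^2$ uniformly in
$n$ and $t$. By Lemma \ref{lem-stab}, they converge in $C([0,T],L^2)$ for
every $T$, hence uniformly on $\R\times[0,T]$ by \eqref{interp}. The limit
$u$ is a weak solution with $u(0)=u_0$. It satisfies both bounds
\eqref{sp-bounds}, by Lemma \ref{lem-E} and by weak lower semicontinuity of
the $H^2$ norm.

{\em Conservation of $E$.} For $T>0$, the function
$\tilde u(x,t):=u(-x,T-t)$ is a weak solution on $[0,T]$ with
$E(\tilde u(0))=E(u(T))\le E(u_0)<2$. By uniqueness, it is the solution that
the previous step assigns to the data $\tilde u(0)$. Therefore,
\[
E(u_0)=E(\tilde u(T))\le E(\tilde u(0))=E(u(T))\le E(u_0).
\]

{\em Continuity.} Now let $u_0^n$ be any data with $E(u_0^n)<2$ converging
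to $u_0$ in $H^2$, let $u^n$ be the corresponding solutions, and let
$t_n\to t$. The sequence $u^n(t_n)$ is bounded in $H^2$ by
\eqref{sp-bounds} and converges to $u(t)$ in $L^2$ by Lemma \ref{lem-stab}.
In addition,
\[
E(u^n(t_n))=E(u_0^n)\to E(u_0)=E(u(t)).
\]
By Lemma \ref{lem-E}, $u^n(t_n)\to u(t)$ in $H^2$. Thus $u(t)$ is jointly
continuous in $(u_0,t)$. This gives both $u\in C(\R_+,H^2)$ and continuous
dependence on compact time intervals.
\end{proof}

In \cite{PS10}, scaling is used to weaken \eqref{small} to
$2\sqrt{2H_0H_1}<1$. We can enlarge the constant by estimating $e(w)$ in the
manner of Bogomolny \cite{Bo76}.

\begin{corollary}
If $u_0\in H^2$ satisfies
$2\sqrt{2H_0(u_0)H_1(u_0)}<16-8\sqrt2\approx4.69$, then equation \eqref{sp}
has exactly one solution $u\in C(\R_+,H^2)$ with $u(0)=u_0$.
\end{corollary}

\begin{proof}
The condition $E(u_0)<2$ served only to bound $\cos w$ below by a positive
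constant $c$ depending continuously on $\mathcal{E}$. In Lemma \ref{lem-sg},
we have $e(w)=w_y^2+4\sin^2\frac w2$, so the function $h:=1-|\cos\frac w2|$
satisfies $0\le h\le\frac14e(w)$ and $|h_y|\le\frac18e(w)$ almost
everywhere. Hence $h$ and $h_y$ are integrable in $y$, and
$h\le\frac12\|h_y\|_{L^1}\le\mathcal{E}/16$. For $\mathcal{E}<16-8\sqrt2$,
this yields
\[
\cos w\ge2\left(1-\frac{\mathcal{E}}{16}\right)^2-1>0.
\]
With this choice of $c$, the proof of Theorem \ref{main} applies whenever
$E(u_0)<16-8\sqrt2$. Finally, the symmetry
$u\mapsto\alpha u(x/\alpha,\alpha t)$ of \eqref{sp} changes $E$ into
$2\alpha H_0+\alpha^{-1}H_1$. For $u_0\neq0$, this equals $2\sqrt{2H_0H_1}$
at $\alpha=\sqrt{H_1/(2H_0)}$, and the case $u_0=0$ is covered by Theorem
\ref{main}.
\end{proof}

\end{document}
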